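\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exe}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Imry--Ma Phenomenon for Complex Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth quenched disorder, however weak, makes the free energy of a two-dimensional lattice system with complex weights continuously differentiable. This extends the rounding theorem of Aizenman and Wehr to partition functions with no positivity. It follows that such disorder removes first-order dynamical quantum phase transitions from the planar Ising quench and from Floquet circuits of any fixed depth. It also follows that Lee--Yang and Fisher zeros cannot condense on curves transversal to the direction of the disorder.

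The main step is a rounding theorem that uses neither convexity nor Gibbs states. It applies to functionals $F_\Lambda$ of independent variables on $\Z^2$ that have bounded one-site variances and satisfy
\[
\big|\E[F_\Lambda-F_B-F_{\Lambda\setminus B}]\big|\le C|\partial B|.
\]
For $F_\Lambda=\log|Z_\Lambda|$ we obtain this bound by averaging over the disorder in a collar around $\partial B$, which prevents exponentially large cancellations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We show that the rounding of first-order phase transitions by disorder in two dimensions does not require positive Boltzmann weights. For commuting Hamiltonians and for circuits of fixed depth, this decides whether first-order dynamical quantum phase transitions survive smooth disorder in the plane: they do not.

In 1975 Imry and Ma \cite{IM} compared the cost $\ell^{d-1}$ of enclosing a droplet of side $\ell$ with the fluctuation $\ell^{d/2}$ of a random field inside it. They predicted that disorder destroys phase coexistence when $d\le2$. Aizenman and Wehr \cite{AW} proved this for a large class of classical systems, showing that the quenched free energy is differentiable in the mean of the disorder. The theorem was extended to quantum Gibbs states in \cite{AGL} and made quantitative in \cite{DHP}. It fails for $d\ge3$, where the random-field Ising model orders \cite{BK,DZ}.

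First-order transitions also occur at complex parameters. There the modulus of the partition function changes from one dominant phase to another, and its zeros accumulate along the coexistence curve. The Lee--Yang circle \cite{LY} is the best known instance, and a general theory for systems without disorder is given in \cite{BBCKK}. In disordered systems the zeros are seen numerically to spread over two-dimensional regions \cite{MNH}.

Complex partition functions became directly observable through the work of Heyl, Polkovnikov and Kehrein \cite{HPK}. If a product state $\psi$ evolves under a lattice Hamiltonian $H$, its \emph{Loschmidt rate function} is
\[
\lambda(t)=-\lim_{\Lambda}\frac1{|\Lambda|}\log\big|\langle\psi,e^{-itH}\psi\rangle\big|^2 .
\]
A singularity of $\lambda$ is called a \emph{dynamical quantum phase transition}. The typical singularity is of first order, that is, a jump of $\lambda'$. For example, the Ising ring with unit coupling, started from the transversally polarized state, has $\lambda(t)=-2\log\max(|\cos t|,|\sin t|)$.

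Heyl's review \cite[\S6.6]{Heyl} lists the general effect of disorder on these transitions as an open problem and points to the rounding of equilibrium transitions. The evidence gathered since then is mixed. Singularities persist in disordered free-fermion models \cite{MB,VO}. For the Ising chain with random fields and constant exchange, Gurarie \cite{Gur} derived singularities of the form $|\varepsilon|\log(1/|\varepsilon|)$ and argued that they also occur in higher dimensions. For random exchange and constant field, Trapin, Halimeh and Heyl \cite{THH} found a cusp with exponent about $0.126$, and they proposed the planar model as a next case. Both papers observe numerically that the singularities of the chain fade when fields and exchange couplings are both random.

In one dimension these Ising free energies are Lyapunov exponents, for which there is a classical regularity theory \cite{LeP}. In the critical dimension two we know of no rounding theorem for complex weights. The argument of \cite{AW} uses positivity twice. First, a change of boundary condition alters $\log Z$ by at most a constant times the perimeter, whereas a complex sum may vanish for one boundary condition and not for another. Second, convexity turns a kink of the free energy into a pair of Gibbs states, whereas a complex model has neither convexity nor Gibbs states. We give a substitute for each step.

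\subsection{Lattice Systems with Complex Weights}

Place a copy of $\C^q$ at each site of $\Z^2$. The disorder at the site $x$ is a vector $\omega_x=(\eta_x,J_x)\in\R^r\times\R^m=\R^k$. An \emph{exponential polynomial} is a finite linear combination of functions $\omega^\alpha e^{c\cdot\omega}$ with $c\in\C^k$.

\begin{defi}\label{def.model}
A \emph{complex model} consists of the following matrix-valued functions, whose entries are exponential polynomials.
\begin{enumerate}
\item[(a)] For $1\le j\le n$, a \emph{gate} $G_j(J)$, which is an invertible operator for every $J\in\C^m$ and acts on the sites of a finite set $X_j\ni0$. Its translates $G_{j,x}(J)$ and $G_{j,x'}(J')$ commute whenever $x\ne x'$.
\item[(b)] A matrix $\rho(\eta)\in M_q(\C)$ such that the linear span $\cV$ of $\{\rho(\eta):\eta\in\R^r\}$ is a nonzero left ideal of $M_q(\C)$.
\end{enumerate}
For finite $\Lambda\subset\Z^2$ put $U_{j,\Lambda}=\prod_{x:\,x+X_j\subset\Lambda}G_{j,x}(J_x)$ and $U_\Lambda=U_{n,\Lambda}\cdots U_{1,\Lambda}$. The \emph{partition function} is
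\begin{equation}\label{eq.Z}
Z_\Lambda(\omega)=\Tr\Big(U_\Lambda\bigotimes_{x\in\Lambda}\rho(\eta_x)\Big).
\end{equation}
\end{defi}

The gates need not be unitary, positive or random. Condition (b) says that the disorder can reach every one-site state. The two cases we use are $\cV=M_q(\C)$ and $\cV=\{v\phi^*:v\in\C^q\}$ for a fixed $\phi\ne0$. One-dimensional systems are included, as stacks of decoupled rows.

\begin{exe}[Classical spins]\label{ex.classical}
Take diagonal gates and $\rho(\eta)=v(\eta)\phi^*$, where $\phi=(1,\dots,1)$ and $v(\eta)=(e^{\eta_1},\dots,e^{\eta_q})$. Then \eqref{eq.Z} is the partition function of an arbitrary finite-range complex interaction in a random field. With $q=2$, $r=1$ and $v(\eta)=(e^\eta,e^{-\eta})$ we get the random-field Ising model at any $\beta\in\C$:
\begin{equation}\label{eq.RFIM}
Z_\Lambda=\sum_{\sigma\in\{\pm1\}^\Lambda}\exp\Big(\beta\sum_{x\sim y}\sigma_x\sigma_y+\sum_x\eta_x\sigma_x\Big).
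\end{equation}
\end{exe}

We turn to the law of the disorder. Let $\nu$ be the probability measure on $\R^k$ with density proportional to $(1+|\omega|)^{-k-3}$. It serves only as an envelope.

\begin{defi}\label{def.regular}
Let $\Theta$ be an open interval. A family $(p_\theta)_{\theta\in\Theta}$ of probability densities with respect to $\nu$ is \emph{regular} if $\theta\mapsto p_\theta(\omega)$ is $C^1$ for every $\omega$, and $p_\theta$ and $\dot p_\theta=\partial_\theta p_\theta$ are bounded, locally uniformly in $\theta$.

A law on $\R^k$ is \emph{smooth} if it has a $C^1$ Lebesgue density $\pi$ with $\pi+|\nabla\pi|=O(|\omega|^{-k-4})$ at infinity.
\end{defi}

Nondegenerate Gaussian laws are smooth, and so are laws with a $C^1$ density supported in an arbitrarily small ball. Translating or dilating some coordinates of a smooth law produces a regular family.

\subsection{Quantum Quenches}\label{sec.quench}

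Let $h_1,\dots,h_m$ be Hermitian operators, where $h_a$ acts on a finite set of sites containing $0$ and commutes with its own translates $h_{a,x}$. Put $H_a=\sum_xJ_{x,a}h_{a,x}$, keeping the terms supported in $\Lambda$. For a fixed word $a_1,\dots,a_n$, with repetitions allowed, define
\begin{equation}\label{eq.circuit}
U_\Lambda(t)=e^{-itH_{a_n}}\cdots e^{-itH_{a_1}}.
\end{equation}
If all terms commute and each letter occurs once, this is the exact evolution under $\sum_aH_a$. Any finite-range Hamiltonian is a sum of such $H_a$ once the sites are grouped into cells. Thus \eqref{eq.circuit} also covers all Trotter approximations and kicked Floquet systems, with the same couplings in every period. We consider two kinds of initial states.
\begin{enumerate}
\item[(I)] $\psi=\bigotimes_x\xi_x/|\xi_x|$, where the pairs $(\xi_x,J_x)\in\C^q\times\R^m$ are i.i.d.\ with a smooth law.
\item[(II)] $\psi=\bigotimes_x\psi_0$ for a fixed unit vector $\psi_0$, and the $J_x$ are i.i.d.\ with a smooth law. Here we require that $a_1$ occur only once in the word, that $h_{a_1}$ act on one site, and that the vectors $e^{-ish_{a_1}}\psi_0$, $s\in\R$, span $\C^q$.
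\end{enumerate}
In case (I) the initial state may be an arbitrarily weak perturbation of a uniform product state. Case (II) contains the planar version of the quench in \cite{Gur,THH}, namely
\begin{equation}\label{eq.Ising}
H=-\sum_{x\sim y}J_{xy}\sigma^z_x\sigma^z_y-\sum_xJ_x\sigma^z_x,\qquad \psi_0=\tfrac1{\sqrt2}(1,1),
\end{equation}
with random fields and exchange couplings.

\subsection{Main Results}

Write $\Lambda_L=\{1,\dots,L\}^2$.

\begin{theorem}\label{thm.main}
Consider a complex model in which the $\omega_x$ are i.i.d.\ with density $p_\theta$, where $(p_\theta)_{\theta\in\Theta}$ is regular. For every $\theta$, the quantity $L^{-2}\log|Z_{\Lambda_L}|$ converges almost surely to a finite deterministic limit $f(\theta)$. The function $f$ is continuously differentiable on $\Theta$, and
\[
\frac{d}{d\theta}\,L^{-2}\,\E_\theta\log|Z_{\Lambda_L}|\longrightarrow f'(\theta)
\]
locally uniformly in $\theta$.
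\end{theorem}

\begin{cor}[No first-order dynamical transitions]\label{cor.DQPT}
In cases \textup{(I)} and \textup{(II)}, the limit
\[
\lambda(t)=-\lim_{L\to\infty}L^{-2}\log\big|\langle\psi,U_{\Lambda_L}(t)\psi\rangle\big|^2
\]
exists almost surely for every $t>0$ and is deterministic and finite. Moreover $\lambda\in C^1(0,\infty)$.
\end{cor}

Thus kinks, cusps and logarithmically divergent slopes are all excluded, at all times and at every strength of the disorder.

For the statement on zeros, let $T_z:\C^k\to\C^k$ leave some coordinates fixed, add $z$ to others, and multiply the remaining ones by $e^z$. We apply $T_z$ at every site.

\begin{cor}[No lines of zeros]\label{cor.zeros}
Consider a complex model in which the $\omega_x$ are i.i.d.\ with a smooth law. Let $\mu_L$ be $L^{-2}$ times the counting measure of the zeros of $z\mapsto Z_{\Lambda_L}(T_z\omega)$, with multiplicity. Almost surely, $\mu_L$ converges vaguely to a deterministic measure $\mu$. For every $\gamma\in C^2(\R)$,
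\[
\mu\big(\{\gamma(y)+iy:y\in\R\}\big)=0 .
\]
\end{cor}

In the pure Ising ferromagnet, all zeros in the field $z$ lie on the imaginary axis \cite{LY}. Corollary \ref{cor.zeros}, applied to \eqref{eq.RFIM} with $T_z\eta=\eta+z$, shows that any smooth random field leaves zero limiting mass on this axis, at every temperature. With $t=e^z$, it shows that the Fisher zeros of the quenches above put no mass on any $C^2$ curve transversal to the rays from the origin. In particular, no curve carrying zeros crosses the positive time axis transversally.

\begin{rem}[The hypotheses]
Theorem \ref{thm.main} is false on $\Z^3$, already for \eqref{eq.RFIM} with large real $\beta$ and a weak Gaussian field of mean $\theta$ \cite{BK,DZ}. Some smoothness of the density is also needed. If \eqref{eq.Ising} has no exchange terms and fields uniform on $[1,2]$, then $\lambda(t)=-\frac2t\int_t^{2t}\log|\cos u|\,du$, and $\lambda'$ is unbounded near $\pi/4$. Finally, transversality is needed in Corollary \ref{cor.zeros}: at $\beta=0$, all zeros of \eqref{eq.RFIM} lie on the horizontal lines $\operatorname{Im}z\in\frac\pi2+\pi\Z$.
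\end{rem}

\subsection{Ideas of the Proof}

The proof has two independent parts, one for each use of positivity in \cite{AW}.

\subsubsection{Rounding without convexity}

Let $\partial B$ be the set of sites of $B$ having a neighbor in $\Z^2\setminus B$. Consider integrable functions $F_\Lambda$ of $(\omega_x)_{x\in\Lambda}$, indexed by finite sets $\Lambda\subset\Z^2$, covariant under translations, and with $F_\emptyset=0$. We impose two conditions.
\begin{enumerate}
\item[(A1)] There is $A<\infty$ such that, for every $x\in\Lambda$ and almost every value of the other variables, the variance of $F_\Lambda$ in $\omega_x\sim\nu$ is at most $A^2$.
\item[(A2)] For every $K$ there is $A_K<\infty$ such that
\[
\big|\E[F_\Lambda-F_B-F_{\Lambda\setminus B}]\big|\le A_K|\partial B|\qquad\text{for all }B\subset\Lambda,
\]
whenever the $\omega_x$ are independent with densities at most $K$ with respect to $\nu$. The densities may depend on $x$.
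\end{enumerate}

\begin{theorem}[Rounding of almost additive functionals]\label{thm.round}
Assume \textup{(A1)} and \textup{(A2)}, and let $(p_\theta)$ be regular. Then the conclusions of Theorem \ref{thm.main} hold with $F_\Lambda$ in place of $\log|Z_\Lambda|$. Moreover $|f'(\theta)|\le A\|\dot p_\theta\|_{L^2(\nu)}$.
\end{theorem}

Here $\nu$ may be any probability measure on any space. To prove the theorem, we change the one-site law by an amount $s=\tau/\ell$ inside a square of side $\ell$. By (A2), the response of a large system determines a difference quotient of $f$, up to an error of order $\ell/(\ell^2s)=1/\tau$. This is the Imry--Ma comparison. The likelihood ratio of the change has second moment at most $e^{\tau^2}$, whatever the value of $\ell$, and the centered likelihood ratios at well separated scales are almost orthogonal. After averaging over many scales, the change therefore becomes statistically invisible, and the response agrees with the derivative at $s=0$. So the finite-volume derivative is close to a quantity that does not depend on the volume.

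Dario, Harel and Peled \cite{DHP} also exploit many scales, in an argument that relies on convexity. In our proof the second moment computation takes the place of convexity.

\subsubsection{Averaging over a collar}

Removing the gates that cross $\partial B$ multiplies $U_\Lambda$ by an invertible operator supported in a collar $W$ of bounded width. By condition (b), this operator can be absorbed into a linear combination of values of the disorder in $W$. So the cut changes the \emph{maximum} of $|Z_\Lambda|$ over that disorder by a factor of at most $e^{C|W|}$. Next, the \emph{mean} of $\log|Z_\Lambda|$ over the same disorder is within $C|W|$ of the logarithm of the maximum. This is a version of Mahler's inequality between the measure and the height of a polynomial \cite{Mah}. Noise plays a similar part, preventing exponentially small values, in the work of Ledrappier and Young on Lyapunov exponents \cite{LeY} and of \'Sniady on determinants \cite{Sni}.

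\subsection{Directions for Future Work}

\subsubsection{Non-commuting Hamiltonians}
Our constants grow with the depth $n$. We therefore cannot pass to the Trotter limit, and Corollary \ref{cor.DQPT} remains open for the exact evolution under a non-commuting planar Hamiltonian. Truncating the light cone at distance $R$ costs an error $e^{-cR\log R}$, which the averaging argument may amplify by $e^{CR^2}$.

\subsubsection{Higher regularity}
We do not exclude singularities of $f''$. It would be interesting to know whether $\mu$ is absolutely continuous when both the real and the imaginary part of the field are random.

\section{Preliminaries and Background}\label{sec.prelim}

From now on, densities and $L^2$ norms refer to $\nu$. Let $Q=[0,1]^k$. Fix a space $\cE$ spanned by the functions $\omega^\alpha e^{c\cdot\omega}$, where $|\alpha|$ is bounded and $c$ ranges over a finite set. It is finite dimensional and invariant under complex translations, and $\|g\|=\max_Q|g|$ is a norm on it.

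\begin{lemma}\label{lem.log}
There is $C=C(\cE)$ such that every nonzero $g\in\cE$ satisfies
\[
|g(\omega)|\le e^{C(1+|\omega|)}\|g\|\quad(\omega\in\R^k),\qquad\int\Big(\log\frac{|g|}{\|g\|}\Big)^2d\nu\le C .
\]
\end{lemma}

This is a standard estimate of Cartan type, proved in Appendix \ref{app}. It extends to many variables at a cost linear in their number. For a function $P$ of $(\omega_x)_{x\in W}$, write $\|P\|_W=\max_{Q^W}|P|$.

\begin{lemma}\label{lem.mahler}
Let $P\not\equiv0$ belong to $\cE$ as a function of each $\omega_x$, $x\in W$. If the $\omega_x$ are independent with densities at most $K$, then
\[
\big|\E\log|P|-\log\|P\|_W\big|\le C(\cE)\,K\,|W| .
\]
\end{lemma}

\begin{proof}
Applying the first bound of Lemma \ref{lem.log} to one variable at a time gives
\[
\log|P(\omega)|\le\log\|P\|_W+C\sum_{x\in W}(1+|\omega_x|).
\]
Since $\nu$ has a finite first moment, this proves the upper bound. It also shows that $\log^+|P|$ is integrable, so we may integrate in any order.

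Let $\omega^*\in Q^W$ maximize $|P|$. By the second bound of Lemma \ref{lem.log}, every $g\in\cE$ satisfies
\[
\E\log|g(\omega_x)|\ge\log\|g\|-CK\ge\log|g(\omega_x^*)|-CK .
\]
So replacing $\omega_x$ by $\omega_x^*$ increases the expectation of $\log|P|$ by at most $CK$. Doing this for each $x\in W$ in turn proves the lower bound.
\end{proof}

\section{Rounding without Convexity}\label{sec.round}

\subsection{Setup and overview}

In this section we assume (A1) and (A2). For a bounded density $p$, let $\E_p$ refer to i.i.d.\ variables with density $p$, and put $f_L(p)=L^{-2}\E_pF_{\Lambda_L}$.

\begin{lemma}\label{lem.limit}
If $p\le K$, then $f(p)=\lim_Lf_L(p)$ exists, and
\[
|f_L(p)-f(p)|\le\frac{4A_K}{L},\qquad \Var_p\big(L^{-2}F_{\Lambda_L}\big)\le\frac{KA^2}{L^2}.
\]
In particular $L^{-2}F_{\Lambda_L}\to f(p)$ almost surely.
\end{lemma}

\begin{proof}
Tile $\Lambda_{LL'}$ by squares of side $L$ and remove them one at a time using (A2). This gives $|f_{LL'}(p)-f_L(p)|\le4A_K/L$. Exchanging $L$ and $L'$ shows that $f_L(p)$ is a Cauchy sequence, and letting $L'\to\infty$ gives the rate.

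By (A1), the variance of $F_{\Lambda_L}$ in one variable with density $p$ is at most $KA^2$. Revealing the variables one at a time, we obtain $L^2$ martingale differences, each with second moment at most $KA^2$. This proves the variance bound. The bound is summable in $L$, which gives almost sure convergence.
\end{proof}

Let $\varphi$ be bounded with $\int\varphi\,d\nu=0$. For $y\in\Lambda_L$ define the \emph{influence}
\[
I_y=\int F_{\Lambda_L}(\omega)\,\varphi(\omega_y)\,\nu(d\omega_y),
\]
which is a function of the other variables, and define the \emph{response}
\[
D_L(p,\varphi)=L^{-2}\sum_{y\in\Lambda_L}\E_pI_y .
\]
The response is linear in $\varphi$. By (A1) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.infl}
|I_y|\le A\|\varphi\|_2\quad\text{almost everywhere},\qquad |D_L(p,\varphi)|\le A\|\varphi\|_2 .
\end{equation}
For a regular family, dominated convergence shows that $\theta\mapsto f_L(p_\theta)$ is $C^1$, with
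\begin{equation}\label{eq.deriv}
\frac d{d\theta}f_L(p_\theta)=D_L(p_\theta,\dot p_\theta).
\end{equation}
Our goal is to show that the responses form a Cauchy sequence in $L$, uniformly in $\theta$. We first treat directions $\varphi$ with $|\varphi|\le p$, and then reduce to that case by truncation.

\subsection{Averaging over scales}

For an integer $\tau\ge1$, set
\[
N=\lceil\tau^2e^{\tau^2}\rceil,\qquad \ell_j=(N\tau^2)^j,\qquad s_j=\tau/\ell_j\qquad(1\le j\le N).
\]
If $|\varphi|\le p$ and $\int\varphi\,d\nu=0$, then $p+s\varphi$ is a probability density for $0\le s\le1$. Since $s_j\le1$, we may define
\[
\Delta_\tau(p,\varphi)=\frac1N\sum_{j=1}^N\frac{f(p+s_j\varphi)-f(p)}{s_j}.
\]

\begin{prop}\label{prop.scales}
Let $p\le K$, $|\varphi|\le p$ and $\int\varphi\,d\nu=0$. For all $\tau\ge1$ and $L\ge\ell_N$,
\[
|D_L(p,\varphi)-\Delta_\tau(p,\varphi)|\le C\Big(\frac1\tau+\frac{\ell_N}L\Big),
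\]
where $C$ depends only on $A$, $K$ and $A_{2K}$.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_L$ and $\E=\E_p$. Since $\|\varphi\|_2\le\|p\|_2\le\sqrt K$, we have $|I_y|\le A\sqrt K$. Implicit constants below depend only on $A$, $K$ and $A_{2K}$.

\textbf{Step 1: One square.} Let $B\subset\Lambda$ be a square of side $\ell$, and let $0\le s\le1$. Let $\E_{B,s}$ refer to independent variables with density $p+s\varphi$ on $B$ and $p$ elsewhere. With $\zeta=\varphi/p$ on $\{p>0\}$, the likelihood ratio of this law is
\[
M_{B,s}=\prod_{x\in B}\big(1+s\zeta(\omega_x)\big),\qquad\text{where }|\zeta|\le1,\quad\E\zeta(\omega_x)=0 .
\]
Apply (A2) to both laws. They give the same expectation to $F_{\Lambda\setminus B}$, and $|\partial B|\le4\ell$. Together with Lemma \ref{lem.limit}, this yields
\begin{equation}\label{eq.thermo}
\Big|\E_{B,s}F_\Lambda-\E F_\Lambda-\ell^2\big(f(p+s\varphi)-f(p)\big)\Big|\le16A_{2K}\,\ell .
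\end{equation}
On the other hand, $\E_{B,s}F_\Lambda$ is a polynomial in $s$ with derivative $\sum_{y\in B}\E[M_{B,s}I_y]$. Take $\ell=\ell_j$ and $s=s_j$, and divide \eqref{eq.thermo} by $\ell_j^2s_j=\tau\ell_j$. We obtain
\begin{equation}\label{eq.one}
\frac{f(p+s_j\varphi)-f(p)}{s_j}=\frac1{\ell_j^2}\sum_{y\in B}\int_0^1\E[M_{B,us_j}I_y]\,du+O(1/\tau).
\end{equation}
In particular the left side is $O(1)$.

\textbf{Step 2: All squares of one size.} Let $\Lambda^\circ$ be the set of $y\in\Lambda$ such that every square of side $\ell_N$ containing $y$ lies in $\Lambda$. Then $|\Lambda\setminus\Lambda^\circ|\le4\ell_NL$. For $y\in\Lambda^\circ$ put
\[
M_{y,j}=\frac1{\ell_j^2}\sum_{B\ni y}\int_0^1M_{B,us_j}\,du,
\]
where the sum is over the $\ell_j^2$ squares of side $\ell_j$ containing $y$. This is an average of likelihood ratios, so $\E M_{y,j}=1$.

Sum \eqref{eq.one} over the $(L-\ell_j+1)^2$ squares $B\subset\Lambda$ and divide by $L^2$. Each $y\notin\Lambda^\circ$ contributes $O(L^{-2})$. Hence
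\[
\frac{f(p+s_j\varphi)-f(p)}{s_j}=\frac1{L^2}\sum_{y\in\Lambda^\circ}\E[M_{y,j}I_y]+O\Big(\frac1\tau+\frac{\ell_N}L\Big).
\]
Average over $j$, and write $\overline M_y=N^{-1}\sum_jM_{y,j}$. Comparing with the definition of $D_L$, we find
\begin{equation}\label{eq.compare}
\Delta_\tau(p,\varphi)-D_L(p,\varphi)=\frac1{L^2}\sum_{y\in\Lambda^\circ}\E\big[(\overline M_y-1)I_y\big]+O\Big(\frac1\tau+\frac{\ell_N}L\Big).
\end{equation}

\textbf{Step 3: Different scales are almost orthogonal.} Let $B$ and $B'$ have sides $\ell_i\le\ell_j$, and let $0\le s\le s_i$ and $0\le s'\le s_j$. By independence,
\[
\E[M_{B,s}M_{B',s'}]=\big(1+ss'\,\E\zeta(\omega_x)^2\big)^{|B\cap B'|}\le\exp(s_is_j\ell_i^2)=\exp(\tau^2\ell_i/\ell_j).
\]
The same bound holds for $\E[M_{y,i}M_{y,j}]$. It equals $e^{\tau^2}$ if $i=j$, and it is at most $e^{1/N}$ if $i<j$. Therefore
\[
\E(\overline M_y-1)^2=\frac1{N^2}\sum_{i,j}\big(\E[M_{y,i}M_{y,j}]-1\big)\le\frac{e^{\tau^2}}N+e^{1/N}-1\le\frac3{\tau^2}.
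\]
Since the $I_y$ are bounded, the first term on the right of \eqref{eq.compare} is $O(1/\tau)$.
\end{proof}

The dimension matters only in \eqref{eq.one}. On $\Z^d$, Step 3 would require $s_j=\tau\ell_j^{-d/2}$, and the error in \eqref{eq.one} would be $\ell_j^{d/2-1}/\tau$.

\subsection{Proof of Theorem \ref{thm.round}}

Almost sure convergence to $f(\theta):=f(p_\theta)$ is Lemma \ref{lem.limit}. Fix a compact interval $\Theta_0\subset\Theta$, and choose $K$ with $p_\theta\le K$ on $\Theta_0$. For $b\ge1$ put
\[
\varepsilon_b=\sup_{\theta\in\Theta_0}\big\|(|\dot p_\theta|-bp_\theta)_+\big\|_2 .
\]
The function $\theta\mapsto p_\theta(\omega)$ is nonnegative and differentiable, so $\dot p_\theta$ vanishes wherever $p_\theta$ does. The norm above is therefore a continuous function of $\theta$ that decreases to $0$ as $b\to\infty$. By Dini's theorem, $\varepsilon_b\to0$.

Truncate and center the derivative by setting
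\[
\chi_\theta=\max\big(-bp_\theta,\min(\dot p_\theta,bp_\theta)\big),\qquad \varphi_\theta=\chi_\theta-p_\theta\int\chi_\theta\,d\nu .
\]
Then $\int\varphi_\theta\,d\nu=0$ and $|\varphi_\theta|\le2bp_\theta$. Since $\int\dot p_\theta\,d\nu=0$, we also have $\|\varphi_\theta-\dot p_\theta\|_2\le(1+\sqrt K)\varepsilon_b$. Combining \eqref{eq.infl}, \eqref{eq.deriv} and Proposition \ref{prop.scales}, we get
\begin{equation}\label{eq.final}
\Big|\frac d{d\theta}f_L(p_\theta)-2b\,\Delta_\tau\Big(p_\theta,\frac{\varphi_\theta}{2b}\Big)\Big|\le C\Big(\varepsilon_b+\frac b\tau+\frac{b\,\ell_N}L\Big)
\end{equation}
for all $\theta\in\Theta_0$ and $L\ge\ell_N$. The second term on the left does not depend on $L$. Hence
\[
\limsup_{L,L'\to\infty}\ \sup_{\theta\in\Theta_0}\Big|\frac d{d\theta}f_L(p_\theta)-\frac d{d\theta}f_{L'}(p_\theta)\Big|\le2C\Big(\varepsilon_b+\frac b\tau\Big).
\]
Let $\tau\to\infty$ and then $b\to\infty$. The continuous functions $\frac d{d\theta}f_L(p_\theta)$ thus converge uniformly on $\Theta_0$. It follows that $f$ is $C^1$ and that their limit is $f'$. The bound on $f'$ follows from \eqref{eq.infl}. \qed

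\begin{rem}
Suppose that $|\dot p_\theta|\le bp_\theta$ for some $b$, as for the translates of a logistic law. Then $\varepsilon_b=0$. The choice $\tau=\lfloor(\frac12\log\log L)^{1/2}\rfloor$ gives $\ell_N\le\sqrt L$ for large $L$, so \eqref{eq.final} shows that the derivatives converge at rate $O((\log\log L)^{-1/2})$.
\end{rem}

\section{Estimates on Boundary Effects}\label{sec.boundary}

We now fix a complex model and verify the hypotheses of Theorem \ref{thm.round}.

\begin{prop}\label{prop.verify}
The functionals $F_\Lambda=\log|Z_\Lambda|$ are integrable and satisfy \textup{(A1)} and \textup{(A2)}.
\end{prop}

The main ingredient is a deterministic comparison. Let $R\ge1$ bound the $\ell^\infty$ diameters of the sets $X_j$. For $B\subset\Lambda$ define the collar
\[
W=\{x\in\Lambda:\operatorname{dist}_\infty(x,\partial B)\le nR\},\qquad\text{so that}\quad|W|\le(2nR+1)^2|\partial B| .
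\]

\begin{lemma}\label{lem.cut}
There is a constant $C$, depending only on the model, such that for every value of the variables outside $W$,
\[
C^{-|W|}\,\|Z_BZ_{\Lambda\setminus B}\|_W\le\|Z_\Lambda\|_W\le C^{|W|}\,\|Z_BZ_{\Lambda\setminus B}\|_W .
\]
\end{lemma}

\begin{proof}
Call a gate \emph{crossing} if its support meets both $B$ and $\Lambda\setminus B$. The bounding rectangle of such a support contains a site of $\partial B$. So the support lies within distance $R$ of $\partial B$.

Write $U_{j,\Lambda}=U_j^0C_j$, where $C_j$ is the product of the crossing gates of layer $j$ and $U_j^0$ is the product of the others. Put $S_j=U_j^0\cdots U_1^0$ and $S_0=1$. Then $S_n=U_B\otimes U_{\Lambda\setminus B}$, and induction on the number of layers gives
\[
U_\Lambda=S_nV,\qquad V=(S_{n-1}^{-1}C_nS_{n-1})\cdots(S_0^{-1}C_1S_0).
\]
When an operator is conjugated by one layer, the gates that miss its support cancel, because the gates of a layer commute. The support therefore grows by at most $R$. It follows that $V$ is a product of at most $2n^2|W|$ gates and inverse gates, all supported in $W$. Since $0\in X_j$, these gates depend only on $(J_x)_{x\in W}$. Thus, for $\omega_W\in Q^W$, the operator norms of $V$ and $V^{-1}$ are at most $C^{|W|}$.

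By analyticity, the values of $\rho$ on $[0,1]^r$ span $\cV$. Choose $\eta^{(1)},\dots,\eta^{(d_0)}\in[0,1]^r$ such that the matrices $\rho(\eta^{(i)})$ form a basis of $\cV$. Choose also matrices $b_i$ with $\Tr(b_i\rho(\eta^{(i')}))=\delta_{ii'}$.

The space $\cV^{\otimes W}$ is a left ideal of $M_q(\C)^{\otimes W}$. Hence, for $\omega_W\in Q^W$, we can expand
\[
V\bigotimes_{x\in W}\rho(\eta_x)=\sum_{\mathbf i\in\{1,\dots,d_0\}^W}c_{\mathbf i}\bigotimes_{x\in W}\rho(\eta^{(i_x)}).
\]
The coefficient $c_{\mathbf i}$ is the trace of the left side against $\bigotimes_xb_{i_x}$. So $\sum_{\mathbf i}|c_{\mathbf i}|\le C^{|W|}$, after enlarging $C$.

Let $\omega^{\mathbf i}$ be obtained from $\omega$ by replacing $\eta_x$ with $\eta^{(i_x)}$ for each $x\in W$. The operator $S_n$ does not depend on the variables $\eta_x$. Therefore
\[
Z_\Lambda(\omega)=\sum_{\mathbf i}c_{\mathbf i}\,(Z_BZ_{\Lambda\setminus B})(\omega^{\mathbf i}).
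\]
Since $\omega^{\mathbf i}_W\in Q^W$, this proves the upper bound. The lower bound follows in the same way from $S_n=U_\Lambda V^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.verify}]
The variable $\omega_x$ enters $Z_\Lambda$ only through $\rho(\eta_x)$ and the gates $G_{j,x}(J_x)$, and $Z_\Lambda$ is linear in each of those that occur. Hence there is one space $\cE$ as in Section \ref{sec.prelim}, independent of $\Lambda$ and $x$, that contains $Z_\Lambda$ as a function of $\omega_x$.

Next, $Z_\Lambda\not\equiv0$. Indeed, $U_\Lambda$ is invertible, so $U_\Lambda\cV^{\otimes\Lambda}=\cV^{\otimes\Lambda}$, and the trace does not vanish identically on a nonzero left ideal. Being analytic, $Z_\Lambda$ is nonzero almost everywhere.

Lemma \ref{lem.mahler} with $W=\Lambda$ now shows that $F_\Lambda$ is integrable. Condition (A1) is the second bound of Lemma \ref{lem.log}.

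To prove (A2), condition on the variables outside the collar $W$. Almost surely, both $Z_\Lambda$ and $Z_BZ_{\Lambda\setminus B}$ satisfy the hypotheses of Lemma \ref{lem.mahler} as functions of $\omega_W$. So the conditional expectation of $F_\Lambda-F_B-F_{\Lambda\setminus B}$ equals
\[
\log\|Z_\Lambda\|_W-\log\|Z_BZ_{\Lambda\setminus B}\|_W+O(K|W|).
\]
By Lemma \ref{lem.cut}, this is $O(K|\partial B|)$.
\end{proof}

\begin{rem}\label{rem.uniform}
Apart from $q,k,n,R$ and $K$, the constants $A$ and $A_K$ depend only on the constant of Lemma \ref{lem.log}, on bounds for $\rho$ and $G_j^{\pm1}$ on the unit cube, and on the norms of the matrices $b_i$.
\end{rem}

\section{Rate Functions and Zeros}

\subsection{Proof of Theorem \ref{thm.main} and Corollary \ref{cor.DQPT}}

Theorem \ref{thm.main} follows from Proposition \ref{prop.verify} and Theorem \ref{thm.round}.

For the corollary, we absorb time into the law of the disorder. In case (I), take $G_j(J)=e^{-iJ_{a_j}h_{a_j}}$ and $\rho(\xi)=\xi\xi^*$, viewing $\xi$ as a point of $\R^{2q}$. The entries are exponential polynomials, and the matrices $\xi\xi^*$ span $M_q(\C)$. We have
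\[
\langle\psi,U_\Lambda(t)\psi\rangle=Z_\Lambda\big((\xi_x,tJ_x)_{x\in\Lambda}\big)\prod_{x\in\Lambda}|\xi_x|^{-2}.
\]
The laws of $(\xi_x,tJ_x)$, $t>0$, form a regular family. By Theorem \ref{thm.main} and the law of large numbers, $\lambda(t)=-2f(t)+2\E\log|\xi_x|^2$, which is finite and $C^1$. If sites have been grouped into cells, the same proof applies when $\xi_x$ is a tensor product of such random vectors, one for each original site.

In case (II), put $\eta_x=tJ_{x,a_1}$ and $\rho(\eta)=e^{-i\eta h_{a_1}}\psi_0\psi_0^*$, and use the remaining layers as gates. By hypothesis $\cV=\{v\psi_0^*:v\in\C^q\}$, which is a nonzero left ideal. The amplitude is $Z_\Lambda$ evaluated at $(tJ_x)_x$, so $\lambda=-2f$ is $C^1$. \qed

\subsection{Proof of Corollary \ref{cor.zeros}}

Write $z=s+iy$, so that $T_z=T_{iy}T_s$. The laws of $T_s\omega_x$, $s\in\R$, form a regular family.

For fixed $y$, composing $\rho$ and the gates with $T_{iy}$ gives another complex model. Its ideal is still $\cV$, because an entire function that vanishes on $T_{iy}(\R^k)$ vanishes identically. Its constants are locally bounded in $y$, by Remark \ref{rem.uniform}. Indeed, the bounds on the unit cube depend continuously on $y$, the points $\eta^{(i)}$ can be kept fixed as $y$ varies over a small interval, and the constant of Lemma \ref{lem.log} is treated in Remark \ref{rem.family}.

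Let $u_L(z)=L^{-2}\log|Z_{\Lambda_L}(T_z\omega)|$. By Lemma \ref{lem.limit}, $\E u_L$ converges locally uniformly to a locally bounded function $u$, and $\Var u_L(z)=O(L^{-2})$ locally uniformly. So for each disc $\mathbb D$,
\[
\sum_L\E\int_{\mathbb D}|u_L-\E u_L|^2\,ds\,dy<\infty .
\]
Thus $u_L\to u$ in $L^2_{\mathrm{loc}}$ almost surely. Consequently $\mu_L=\frac1{2\pi}\Delta u_L$ converges to $\mu=\frac1{2\pi}\Delta u$ in the sense of distributions. As the measures are positive, the convergence is also vague.

By Theorem \ref{thm.round}, $s\mapsto u(s+iy)$ is $C^1$ for every $y$, and $\partial_su$ is locally bounded on $\C$. Take nonnegative $\chi,\kappa\in C_c^\infty(\R)$ with $\chi(0)=1$, and set
\[
\phi_\varepsilon(s+iy)=\chi\Big(\frac{s-\gamma(y)}\varepsilon\Big)\kappa(y).
\]
This is a compactly supported $C^2$ function, and
\[
\Delta\phi_\varepsilon=\varepsilon^{-2}(1+\gamma'^2)\kappa\chi''-\varepsilon^{-1}(\gamma''\kappa+2\gamma'\kappa')\chi'+\kappa''\chi .
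\]
Fix $y$, substitute $s=\gamma(y)+\varepsilon v$, and integrate the first two terms by parts. Uniformly in $y$,
\[
\int u\,\Delta\phi_\varepsilon\,ds=-(1+\gamma'(y)^2)\,\kappa(y)\int\partial_su\big(\gamma(y)+\varepsilon v+iy\big)\chi'(v)\,dv+O(\varepsilon).
\]
The right side is bounded. It tends to $0$ as $\varepsilon\to0$, because $\partial_su$ is continuous in $s$ and $\int\chi'=0$. Let $\Gamma=\{\gamma(y)+iy:y\in\R\}$. By dominated convergence in $y$,
\[
\int_\Gamma\kappa(y)\,d\mu\le\int\phi_\varepsilon\,d\mu=\frac1{2\pi}\int u\,\Delta\phi_\varepsilon\,ds\,dy\longrightarrow0 .
\]
Since $\kappa$ is arbitrary, $\mu(\Gamma)=0$. \qed

\appendix

\section{Small Values of Exponential Polynomials}\label{app}

\begin{proof}[Proof of Lemma \ref{lem.log}]
Since $\cE$ is finite dimensional and translation invariant, there is $M\ge2$ such that every $g\in\cE$ satisfies
\begin{equation}\label{eq.M}
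\sup_{w\in\C^k,\ |w|\le5\sqrt k}|g(w)|\le M\|g\|,\qquad\|g(\cdot\pm e_i)\|\le M\|g\|\quad(1\le i\le k).
\end{equation}
Iterating the second inequality gives
\begin{equation}\label{eq.translate}
M^{-|v|_1}\|g\|\le\|g(\cdot+v)\|\le M^{|v|_1}\|g\|\qquad(v\in\Z^k).
\end{equation}
This proves the first assertion of the lemma.

Next let $\|g\|=1$, and choose $w_0\in Q$ with $|g(w_0)|=1$. For a unit vector $e\in\R^k$, put $G(\zeta)=g(w_0+\sqrt k\,\zeta e)$. Then $|G(0)|=1$ and $|G|\le M$ on $\{|\zeta|\le4\}$. By Jensen's formula, the number $n_0$ of zeros $\zeta_i$ of $G$ in $\{|\zeta|\le2\}$ satisfies $2^{n_0}\le M$.

Write $G=G_1\prod_i(\zeta-\zeta_i)$. The maximum principle gives $|G_1|\le M$ on $\{|\zeta|\le4\}$, while $|G_1(0)|\ge2^{-n_0}\ge1/M$. The function $\log(M/|G_1|)$ is nonnegative and harmonic on $\{|\zeta|<2\}$. By Harnack's inequality it is at most $6\log M$ on $\{|\zeta|\le1\}$. Therefore
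\[
\big|\log|G(\zeta)|\big|\le5\log M+\sum_i\big|\log|\zeta-\zeta_i|\big|\qquad(0\le\zeta\le1),
\]
and so $\int_0^1\log^2|G(\zeta)|\,d\zeta\le C(M)$. The cube $Q$ lies in the ball of radius $\sqrt k$ about $w_0$. Integrating in polar coordinates gives $\int_Q\log^2|g|\le C(M,k)$.

Finally, apply this bound to the normalized translates of $g$ and use \eqref{eq.translate}. We get $\int_{v+Q}\log^2|g|\le C(1+|v|)^2$ for all $v\in\Z^k$. The density of $\nu$ on $v+Q$ is $O((1+|v|)^{-k-3})$, so summing over $v$ proves the second assertion.
\end{proof}

\begin{rem}\label{rem.family}
The constant in Lemma \ref{lem.log} depends only on $k$ and on the number $M$ in \eqref{eq.M}. For the spaces $\{g\circ T_{iy}:g\in\cE\}$, one value of $M$ works for all $y$ in a compact set, because $g\mapsto\|g\circ T_{iy}\|$ is a norm on $\cE$ that depends continuously on $y$.
\end{rem}

\end{document}
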